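\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\id}{id}
\newcommand{\scru}{\mathscr{U}}
\newcommand{\vu}{\mathcal{V}(\mathscr{U})}
\newcommand{\vm}{\mathcal{V}^m(\mathscr{U})}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\bfs}{\mathbf{S}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\p}{\partial}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Vietoris thickenings of arbitrary covers]{Vietoris thickenings and topological Vietoris complexes are weakly homotopy equivalent for every cover}
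\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie proved that the Vietoris complex of a uniformly bounded open cover of a metric space $X$ is weakly homotopy equivalent to its metric thickening. This fails for covers that are not open, such as those defining closed Vietoris--Rips complexes. We show that if the complex is realized so that its vertices keep the topology of $X$, which does not change its weak homotopy type for open covers, then the natural bijection is a weak homotopy equivalence for every cover of every metric space. The main step is a cellular approximation theorem: in any metric thickening, the inclusion of the measures with at most $n+1$ atoms is $n$-connected. The word ``weak'' cannot be removed. We construct a closed real-analytic submanifold of Euclidean space having a closed Vietoris--Rips thickening that is not homotopy equivalent to any CW complex.
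\end{abstract}

\maketitle

\section{Introduction}

A cover $\scru$ of a metric space $X$ determines the Vietoris complex $\vu$, whose simplices are the finite sets lying in a member of $\scru$. The Vietoris--Rips and \v Cech complexes used in persistent homology are of this form. A point of the geometric realization $|\vu|$ can be read as a finitely supported probability measure on $X$, and the $1$-Wasserstein distance turns the set of these measures into the metric thickening $\vm$. Metric thickenings are due to Adamaszek, Adams, and Frick \cite{AAF}, and a basic problem is to compare them with the complexes from which they come.

For uniformly bounded \emph{open} covers a good deal is known. Adams, Frick, and Virk \cite{AFV} found abstract isomorphisms between the homotopy groups of $|\vu|$ and $\vm$ when $X$ is separable. Gillespie \cite[Theorem 1]{Gil} proved for all $X$ that the natural bijection $|\vu|\to\vm$ is a weak homotopy equivalence. Adams, Karassev, and Virk \cite{AKV} then showed that it is a homotopy equivalence when $X$ is finite-dimensional and Polish.

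These theorems are false without openness, and so say nothing about the closed Vietoris--Rips thickening $\VR^m_\le(X;r)$. At $r=0$ the closed complex is discrete, whereas the thickening is $X$. For the geodesic circle of length $2\pi$ at $r=2\pi/3$, the closed complex has the homotopy type of an uncountable wedge of $2$-spheres \cite{AA}, whereas the thickening has that of $S^3$ \cite{AAF,Moy}. In both cases $|\vu|$ fails to record that simplices move in continuous families.

There is a standard realization which does record this. For a simplicial complex $K$ with vertex set $X$, let $K[n]\subseteq X^{n+1}$ be the space of tuples whose entries span a simplex, and let $|K|_X$ be the set $|K|$ topologized as a quotient of $\coprod_n K[n]\times\Delta^n$. We call $|\vu|_X$ the \emph{topological Vietoris complex}. Realizations of this kind occur as the continuous simplicial complexes of Vassiliev and \v Zivaljevi\'c (see \cite{Ziv}) and as barycenter spaces \cite{KK,KW}. With this realization, the comparison holds with no hypotheses.

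\begin{introthm}\label{main}
For any cover $\scru$ of any metric space $X$, the natural bijection $|\vu|_X\to\vm$ is a weak homotopy equivalence. If $\scru$ is open, then so is the natural bijection $|\vu|\to|\vu|_X$.
\end{introthm}

The members of $\scru$ may be arbitrary subsets of $X$, so the first statement applies to every simplicial complex with vertex set $X$. The two statements together contain Gillespie's theorem and show that it does not need uniform boundedness.

For compact $X$, the quotient and metric topologies are known to agree on the space of all measures with at most $n+1$ atoms \cite[Lemma 2.1]{AK}. The main difficulty in Theorem~\ref{main} is that the number of atoms is unbounded along a typical map of a sphere into $\vm$. For an open cover one can merge nearby atoms, but in general doing so leaves the thickening. Nor can one appeal to local connectivity, since every metric space is the thickening of its cover by points. Nevertheless, cellular approximation holds in the same range as for CW complexes.

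\begin{introthm}\label{cellular}
For any cover $\scru$ of any metric space $X$ and any $n\geq0$, the inclusion into $\vm$ of the subspace of measures with at most $n+1$ atoms is $n$-connected.
\end{introthm}

The range is optimal, as the full simplex on $n+2$ points shows. In view of \cite{AKV}, one might hope that the first map in Theorem~\ref{main} is a homotopy equivalence, at least when $X$ is a manifold. We prove this for all finite-dimensional complexes (Proposition~\ref{findim}) and for closed Vietoris--Rips complexes in nonpositive curvature (Proposition~\ref{npc}). In general it is false.

\begin{introthm}\label{example}
There is a closed, connected, real-analytic and semialgebraic submanifold $X$ of a Euclidean space such that, for the Euclidean metric, $\VR^m_\le(X;\sqrt2)$ does not have the homotopy type of a CW complex, and the natural bijection $|{\VR_\le(X;\sqrt2)}|_X\to\VR^m_\le(X;\sqrt2)$ is not a homotopy equivalence.
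\end{introthm}

Theorem~\ref{cellular} reduces questions about a thickening, in each degree, to questions about boundedly many points. As an illustration, call a metric space \emph{definable} if it is a compact subset of some $\bbr^N$ with a continuous metric, both definable in an o-minimal expansion of the real field. Examples are compact semialgebraic sets with the Euclidean metric and, by \cite{Tamm}, closed connected real-analytic Riemannian manifolds.

\begin{introcor}\label{barcode}
For any metric space $X$, the persistence modules $H_k\circ\VR^m_\le(X;\bullet)$ and $H_k\circ|{\VR_\le(X;\bullet)}|_X$ are isomorphic, and are computed by the measures with at most $k+2$ atoms. If $X$ is definable, their barcode consists of finitely many intervals $[a,b)$, and the corresponding intervals $(a,b]\cap\bbr$ form the barcode of the open Vietoris--Rips complexes.
\end{introcor}

That thickenings and complexes of totally bounded spaces have the same barcodes up to endpoints is proved in \cite{AMMW}. For the open complexes of closed real-analytic Riemannian manifolds, finiteness in each degree is due to M\'emoli and Wang \cite{MW}, who also work with the spaces $K[n]$.

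\subsection*{Outline}
Section~\ref{prelim} fixes notation. In Section~\ref{trimming} we construct a map which discards the stray atoms of a measure, and use it to compare the three topologies on a complex. Section~\ref{families} is the heart of the paper: a Baire category argument gives the connectivity of the skeleta of a lower semicontinuous family of simplices. Theorems~\ref{main} and~\ref{cellular} are deduced in Section~\ref{equivalence}. Section~\ref{strong} concerns homotopy equivalences and contains the proof of Theorem~\ref{example}. Corollary~\ref{barcode} is proved in Section~\ref{persistence}.

\section{Notation and preliminaries}\label{prelim}

Throughout, $(X,d)$ is a metric space, $B(x;\epsilon)$ is an open ball, $I=[0,1]$, and $\Delta^n$ is the standard simplex. Maps are continuous.

\subsection{Finitely supported measures}
Let $\mcp(X)$ be the space of finitely supported probability measures on $X$ with the $1$-Wasserstein metric $d_W$. Put $\dim\mu=\card(\supp\mu)-1$. If $\phi\ge0$ is a function with $\int\phi\,d\mu>0$, write $\phi\cdot\mu$ for the probability measure $\phi\mu/\int\phi\,d\mu$. This is the pumping operation of \cite{AFV}.

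\begin{lemma}\label{measures}
We have $\mu_k\to\mu$ in $\mcp(X)$ if and only if $\int h\,d\mu_k\to\int h\,d\mu$ for every Lipschitz function $h$. Consequently:
\begin{enumerate}
\item convex combinations depend continuously on the measures and the coefficients;
\item $\{\mu:\mu(G)>0\}$ is open for every open $G\subseteq X$;
\item if $\phi\ge0$ is Lipschitz with bounded support, then $\mu\mapsto\phi\cdot\mu$ is continuous where it is defined.
\end{enumerate}
\end{lemma}

\begin{proof}
One direction follows from $|\int h\,d\mu-\int h\,d\nu|\le\operatorname{Lip}(h)\,d_W(\mu,\nu)$. For the other, move each atom of $\mu_k$ to a nearest point of $\supp\mu$, obtaining $\mu_k'$. The cost $\int d(x,\supp\mu)\,d\mu_k$ tends to $0$. Hence $\int h\,d\mu'_k\to\int h\,d\mu$ for all Lipschitz $h$, so the weights of $\mu_k'$ tend to those of $\mu$, and $\mu_k\to\mu$. Now (1) is clear, (2) follows by testing against a Lipschitz bump function, and (3) holds because $\phi h$ is Lipschitz whenever $h$ is.
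\end{proof}

\subsection{Three topologies on a complex}
Let $K$ be a simplicial complex with vertex set $X$. Equivalently, $K=\vu$ for some cover $\scru$, for instance the cover by the simplices of $K$. Its metric thickening and the skeleta of the thickening are
\[
K^m=\{\mu\in\mcp(X):\supp\mu\in K\},\qquad K^m_n=\{\mu\in K^m:\dim\mu\le n\}.
\]
Thus $K^m_n$ is the thickening of the $n$-skeleton $K^{(n)}$. Let $K[n]$ be the subspace of $X^{n+1}$ of all $x=(x_0,\dots,x_n)$ with $\{x_0,\dots,x_n\}\in K$, repetitions being allowed, and let
\[
q_n:K[n]\times\Delta^n\to K^m,\qquad q_n(x,t)=\sum_it_i\delta_{x_i}.
\]
The space $|K|_X$ is the set $K^m$ with the finest topology making every $q_n$ continuous. The usual realization $|K|$ is the same set with the CW topology. The identity maps $|K|\to|K|_X\to K^m$ are continuous, and the three topologies agree on each finite subcomplex.

The complexes $\VR_<(X;r)$ and $\VR_\le(X;r)$ consist of the finite sets of diameter $<r$ and $\le r$ respectively. For $r>0$ the first is the Vietoris complex of an open cover.

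\subsection{Connectivity of maps}
A map $\pi:E\to W$ is \emph{$n$-connected} if, for all $0\le j\le n$ and all maps $u:I^j\to W$ and $v:\p I^j\to E$ with $\pi v=u|_{\p I^j}$, there is an extension $w:I^j\to E$ of $v$ with $\pi w\simeq u$ rel.\ $\p I^j$. Equivalently, $\pi$ is bijective on $\pi_j$ for $j<n$ and surjective on $\pi_n$, at all base points. The condition is empty for $n<0$. By adding a collar one obtains the following form of it: if $j\le n$ and we are given only a homotopy from $u|_{\p I^j}$ to $\pi v$, then $v$ extends to some $w$ and the homotopy extends to one from $u$ to $\pi w$.

\begin{lemma}\label{glue}
Let $\pi:E\to W$ be a map, and let $\{E_a\}$ and $\{W_a\}$ be open covers of $E$ and $W$ with $\pi(E_a)\subseteq W_a$. Suppose that for every nonempty finite set $A$ of indices, the map from $E_A=\bigcap_{a\in A}E_a$ to $W_A=\bigcap_{a\in A}W_a$ is $(n-\card A+1)$-connected. Then $\pi$ is $n$-connected.
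\end{lemma}

\begin{proof}
For two indices this is the standard gluing theorem for excisive triads \cite[Section 6.7]{tD}. For $k$ indices, apply that theorem to the union of the first $k-1$ sets and the last set. By induction, $\pi$ is $n$-connected on this union and $(n-1)$-connected on its intersection with the last set. In general, the images of $u$ and $v$ are covered by finitely many of the sets.
\end{proof}

\section{Trimming the supports of measures}\label{trimming}

A measure close to $\mu$ may have light atoms far from $\supp\mu$. The next lemma removes them continuously. It is a version for measures of Michael's theorem that lower semicontinuous set-valued maps contain upper semicontinuous ones \cite{Mic}.

\begin{lemma}\label{trim}
There is a map $T:\mcp(X)\to\mcp(X)$ such that
\begin{enumerate}
\item $\supp T\mu\subseteq\supp\mu$ for all $\mu$;
\item for all $\mu$ and $\epsilon>0$, the set $\supp T\nu$ lies in the $\epsilon$-neighborhood of $\supp\mu$ whenever $\nu$ is sufficiently close to $\mu$.
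\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ put $m_j(\mu,x)=\int\max\{0,1-j\,d(x,y)\}\,d\mu(y)$. This function is $j$-Lipschitz in each variable, positive if $x\in\supp\mu$, and zero if $d(x,\supp\mu)\ge1/j$. Let $\chi(s)=\min\{1,\max\{0,s-1\}\}$. The integral $\int\chi(m_j(\mu,x)/c)\,d\mu(x)$ is continuous in $\mu$ and nonincreasing in $c>0$, and for fixed $\mu$ it equals $1$ when $c$ is small. A partition of unity on the metric space $\mcp(X)$ therefore gives a map $c_j:\mcp(X)\to(0,\infty)$ such that $w_j(\mu,x)=\chi(m_j(\mu,x)/c_j(\mu))$ satisfies
\[
\int w_j(\mu,x)\,d\mu(x)>1-2^{-j-1}\qquad\text{for all }\mu.
\]
Let $w=\prod_{j\ge1}w_j$ and $w_{\le J}=\prod_{j\le J}w_j$. For all $\mu$ and all $J\ge0$,
\begin{equation}\label{tail}
\int|w_{\le J}(\mu,x)-w(\mu,x)|\,d\mu(x)\le2^{-J-1}.
\end{equation}
The case $J=0$ gives $\int w(\mu,x)\,d\mu(x)\ge1/2$, so we may define $T\mu=w(\mu,-)\cdot\mu$.

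Property (1) is clear. If $\nu$ is close to $\mu$, then $j\,d_W(\mu,\nu)<c_j(\nu)$. Every $x$ with $d(x,\supp\mu)\ge1/j$ then has $m_j(\nu,x)<c_j(\nu)$, and so $w(\nu,x)=0$. This proves (2).

For continuity, let $\mu_k\to\mu$ and let $h$ be Lipschitz. It suffices to show that $\int h\,w(\mu_k,-)\,d\mu_k\to\int h\,w(\mu,-)\,d\mu$. By (2) we may truncate $h$ and assume it bounded. For fixed $J$, the functions $w_{\le J}(\mu_k,-)$ converge uniformly to the bounded Lipschitz function $w_{\le J}(\mu,-)$. So the convergence holds with $w_{\le J}$ in place of $w$, and \eqref{tail} lets us pass to the limit in $J$.
\end{proof}

We next describe the maps into $|K|_X$.

\begin{lemma}\label{sequences}
Let $Z$ be metrizable. A map $f:Z\to K^m$ is continuous into $|K|_X$ if and only if every convergent sequence in $Z$ has a subsequence $(z_k)$ for which there are an integer $n$ and a sequence $(x^k)$, convergent in $K[n]$, with $\supp f(z_k)\subseteq\{x^k_0,\dots,x^k_n\}$.
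\end{lemma}

\begin{proof}
Suppose the condition holds and $z_k\to z$. After passing to a subsequence we may write $f(z_k)=q_n(x^k,t^k)$ with $(x^k,t^k)\to(x,t)$. Then $f(z_k)\to q_n(x,t)$ in $|K|_X$, hence in $K^m$, so $q_n(x,t)=f(z)$. As this applies to every subsequence, $f$ is continuous into $|K|_X$.

Conversely, let $\mu_k\to\mu$ in $|K|_X$. If some measure occurs infinitely often, a constant sequence $(x^k)$ will do. Otherwise we may assume that the $\mu_k$ are distinct and different from $\mu$. Then $A=\{\mu_k:k\ge1\}$ is not closed in $|K|_X$, so for some $n$ a sequence in $q_n^{-1}(A)$ converges to a point outside $q_n^{-1}(A)$. The fibers of $q_n$ are closed, so this sequence has only finitely many terms in each of them. A subsequence of it therefore lifts a subsequence of $(\mu_k)$.
\end{proof}

\begin{lemma}\label{compact}
A map $f$ from a compact metrizable space to $|K|_X$ factors continuously through $|K^{(n)}|_X$ for some $n$.
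\end{lemma}

\begin{proof}
By Lemma~\ref{sequences}, $\dim f$ cannot tend to infinity along a convergent sequence, so it is bounded by some $n$. In the condition of Lemma~\ref{sequences} we may then pass to a further subsequence along which a fixed set of at most $n+1$ coordinates of $x^k$ contains $\supp f(z_k)$. This verifies the condition for $K^{(n)}$.
\end{proof}

\begin{proposition}\label{findim}
If $K$ is finite-dimensional, then $|K|_X\to K^m$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $n=\dim K$ and let $\mu_k\to\mu$ in $K^m$. List $\supp T\mu_k$ as a tuple $x^k\in K[n]$. By Lemma~\ref{trim}(2), a subsequence converges to a point of $(\supp\mu)^{n+1}\subseteq K[n]$. Hence $T:K^m\to|K|_X$ is continuous by Lemma~\ref{sequences}. The homotopy $H(\mu,s)=(1-s)\mu+sT\mu$ is a map $K^m\times I\to K^m$. It does not enlarge supports, so Lemma~\ref{sequences} shows that every $H\circ(q_l\times\id_I)$ is continuous into $|K|_X$. Since $I$ is compact, the product of a quotient map with $\id_I$ is a quotient map. Thus $H$ is also a map $|K|_X\times I\to|K|_X$, and $T$ is a homotopy inverse.
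\end{proof}

Trimming also gives a short proof of Gillespie's theorem that does not use boundedness. The affine approximation in it is taken from \cite[Section 6]{Gil}.

\begin{proposition}\label{open}
If $K=\vu$ for an open cover $\scru$, then $|K|\to K^m$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Let $f:I^j\to K^m$ be a map whose restriction to $\p I^j$ is continuous into $|K|$, and hence has image in a finite subcomplex. Put $g=Tf$. For $z\in I^j$, choose $U\in\scru$ containing $\supp f(z)$. By Lemma~\ref{trim}(2), $\supp g(z')\subseteq U$ for all $z'$ near $z$. So $I^j$ has a triangulation on each simplex of which the supports of $g$ lie in a single member of $\scru$. Let $g'$ be affine on each simplex and equal to $g$ at the vertices. The linear homotopies from $f$ to $g$ and from $g$ to $g'$ combine to a map $H:I^j\times I\to K^m$. On $\p I^j\times I\cup I^j\times\{1\}$ it takes values in a finite subcomplex, so there it is continuous into $|K|$. Hence $f$ is homotopic rel.\ $\p I^j$ to a map that is continuous into $|K|$.
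\end{proof}

\section{Skeleta of families of simplices}\label{families}

A map $f:Z\to\mcp(X)$ determines a family of simplices with vertex sets $\supp f(z)$. The $n$-skeleton of each simplex is $(n-1)$-connected, and we shall show that the union of these skeleta maps to $Z$ by an $n$-connected map. This resembles Smale's Vietoris mapping theorem \cite{Sma}, but that theorem assumes properness and local connectivity, and we have neither. We use the finiteness of the supports instead. The induction requires products of simplices as well.

\begin{definition}
A \emph{carrier} $S$ on a metric space $W$ assigns to each $z\in W$ a nonempty finite set $S(z)\subseteq X$, in such a way that $\{z:S(z)\cap G\ne\emptyset\}$ is open for every open $G\subseteq X$. For a tuple $\bfs=(S_1,\dots,S_m)$ of carriers on $W$ and $n\in\bbz$, let
\[
E_n(\bfs)=\Big\{(z,\nu_1,\dots,\nu_m)\in W\times\mcp(X)^m:\ \supp\nu_i\subseteq S_i(z),\ \sum_i\dim\nu_i\le n\Big\}.
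\]
We call $\bfs$ \emph{regular} if the projection $\pi:E_n(\bfs)\to W$ is $n$-connected for every $n$.
\end{definition}

If $S$ is a carrier and $G$ is open, then $z\mapsto S(z)\cap G$ is a carrier on any open set where it is nonempty. We denote it by $S\cap G$.

\begin{proposition}\label{key}
Every carrier $S$ on a compact metric space $Z$ is regular.
\end{proposition}

Fix $S$ and $Z$ for the rest of the section. A \emph{subcarrier} is a carrier $S'$ on an open subset of $Z$ with $S'(z)\subseteq S(z)$ throughout. Call an open set $O\subseteq Z$ \emph{good} if, for every open $W\subseteq O$, every finite tuple of subcarriers on $W$ is regular. Lemma~\ref{glue}, applied with $E_a=\pi^{-1}(W_a)$, shows that any union of good sets is good. So there is a largest good set, possibly empty, and from now on $O$ denotes this set. We must show that $O=Z$.

Call a subcarrier on $W$ \emph{thin} if its value at every point of $W\setminus O$ is a singleton. We first handle thin subcarriers, using a triangulation that becomes fine near the complement of $O$, as in the extension theorems of Whitney and Dugundji.

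\begin{lemma}\label{thin}
Every tuple $\bfs=(S_1,\dots,S_m)$ of thin subcarriers on an open set $W\subseteq Z$ is regular.
\end{lemma}

\begin{proof}
Let $0\le j\le n$, let $u:I^j\to W$ be a map, and let $v=(u,v_1,\dots,v_m):\p I^j\to E_n(\bfs)$ lift $u|_{\p I^j}$. Put $F=u^{-1}(W\setminus O)$ and $\Omega=I^j\setminus F$. If $F$ is empty, the required extension exists because $O$ is good, so assume that it is not. For $p\in F$ write $S_i(u(p))=\{s_i(p)\}$. The definition of a carrier gives
\begin{equation}\label{lower}
d\big(s_i(p),S_i(u(p_k))\big)\to0\qquad\text{whenever }p_k\to p\in F.
\end{equation}
In particular, $s_i:F\to X$ is continuous.

The linear homotopies from $v_i$ to $Tv_i$ do not enlarge supports, so they deform $v$ within $E_n(\bfs)$ through lifts of $u|_{\p I^j}$. It therefore suffices to solve the extension problem with $Tv_i$ in place of $v_i$. After this replacement, Lemma~\ref{trim}(2) gives
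\begin{equation}\label{upper}
\max_{x\in\supp v_i(p_k)}d(s_i(p),x)\to0\qquad\text{whenever }p_k\in\p I^j\text{ and }p_k\to p\in F.
\end{equation}

Choose a locally finite triangulation of the open set $\Omega$, with $\Omega\cap\p I^j$ as a subcomplex, in which each closed simplex $\tau$ has diameter at most $\epsilon_\tau=d(\tau,F)>0$. Choose $p_\tau\in F$ at distance $\epsilon_\tau$ from $\tau$. Let $\rho_\tau\in(0,\infty]$ be $\epsilon_\tau$ plus the supremum, over all $i$, of the numbers
\[
d\big(s_i(p_\tau),S_i(u(p))\big)\quad(p\in\tau),\qquad d\big(s_i(p_\tau),x\big)\quad\big(p\in\tau\cap\p I^j,\ x\in\supp v_i(p)\big).
\]
With $\kappa$ ranging over the faces of $\tau$, including $\tau$ itself, define open sets
\begin{align*}
G_{i,\tau}&=\bigcup_{\kappa}B\big(s_i(p_\kappa);\rho_\kappa\big),\\
W_\tau&=\Big\{z\in W\cap O:\ d(z,u(\tau))<\max_\kappa\epsilon_\kappa,\ \ S_i(z)\cap G_{i,\tau}\ne\emptyset\text{ for all }i\Big\}.
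\end{align*}
Let $E_\tau\subseteq E_n(\bfs)$ be the space $E_n$ of the tuple $(S_i\cap G_{i,\tau})_i$ on $W_\tau$. The sets $W_\tau$ and $E_\tau$ increase with $\tau$. We have $u(\tau)\subseteq W_\tau$, and $v(\tau)\subseteq E_\tau$ if $\tau\subseteq\p I^j$. Since $O$ is good, $E_\tau\to W_\tau$ is $n$-connected.

Every simplex has dimension at most $n$. By induction over the skeleta we therefore obtain a map $w:\Omega\to E_n(\bfs)$ and a homotopy $h$ from $u|_\Omega$ to $\pi w$ such that
\[
w(\tau)\subseteq E_\tau\quad\text{and}\quad h(\tau\times I)\subseteq W_\tau\qquad\text{for all }\tau,
\]
and such that $w=v$ and $h$ is stationary on $\Omega\cap\p I^j$. For $p\in F$, set $h(p,t)=u(p)$ and $w(p)=(u(p),\delta_{s_1(p)},\dots,\delta_{s_m(p)})$. This is the only point of $E_n(\bfs)$ above $u(p)$, so $w$ extends $v$.

It remains to check continuity at $p\in F$. Both $w|_F$ and $h|_{F\times I}$ are continuous, so consider $p_k\to p$ with $p_k\in\tau_k\subseteq\Omega$. Since $\diam\tau_k\le d(p_k,p)$, the simplices $\tau_k$ shrink to $p$. For any faces $\kappa_k$ of $\tau_k$ we thus have $\epsilon_{\kappa_k}\to0$, $p_{\kappa_k}\to p$, and $s_i(p_{\kappa_k})\to s_i(p)$. By \eqref{lower} and \eqref{upper}, also $\rho_{\kappa_k}\to0$. Hence $W_{\tau_k}$ shrinks to $u(p)$ and $G_{i,\tau_k}$ shrinks to $s_i(p)$. It follows that $w(p_k)\to w(p)$ and that $h(p_k,t)\to u(p)$ uniformly in $t$.
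\end{proof}

The second step splits a subcarrier into thin pieces. Using $l$ pieces at once costs $l-1$ dimensions, which is exactly the loss that Lemma~\ref{glue} permits.

\begin{lemma}\label{split}
Let $V\subseteq Z$ be open, and let $B_a=B(x_a;\epsilon)$, $1\le a\le k$, be disjoint balls in $X$. Suppose that for each $z\in V\setminus O$, the set $S(z)$ consists of exactly one point from each $B_a$. Then $V$ is good.
\end{lemma}

\begin{proof}
We show that every tuple $\bfs=(S_1,\dots,S_m)$ of subcarriers on an open set $W\subseteq V$ is regular. We use induction on the number of entries that are not thin, for all $m$ and $W$ at once. If there are none, Lemma~\ref{thin} applies. Otherwise we may assume that $S_1$ is not thin. Fix $n$, let $E=E_n(\bfs)$, and put $W_0=W\cap O$ and $E^0=\pi^{-1}(W_0)$. For $1\le a\le k$ put
\[
W_a=\{z\in W:S_1(z)\cap B_a\ne\emptyset\},\qquad E^a=\{(z,\nu_1,\dots,\nu_m)\in E:\nu_1(B_a)>0\}.
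\]
These sets are open and $\pi(E^a)\subseteq W_a$. They cover $W$ and $E$, because $S_1(z)\subseteq\bigcup_aB_a$ for $z\in W\setminus O$. By Lemma~\ref{glue}, it suffices to show that the map of intersections $E^A\to W_A$ is $(n-\card A+1)$-connected for each nonempty $A\subseteq\{0,\dots,k\}$. For $A=\{0\}$ this holds because $O$ is good.

Otherwise let $J=A\setminus\{0\}$ and $l=\card J\ge1$. On $W_A$ consider the tuple
\[
\bfs'=\big((S_1\cap B_a)_{a\in J},S_2,\dots,S_m\big).
\]
Each $S_1\cap B_a$ is thin, so $\bfs'$ is regular by induction. In particular $E'=E_{n-l+1}(\bfs')\to W_A$ is $(n-l+1)$-connected. As $l\le\card A$, it is enough to show that $E^A$ and $E'$ are homotopy equivalent over $W_A$.

Let $\phi_a(x)=\max\{0,\epsilon-d(x,x_a)\}$. Leaving $z,\nu_2,\dots,\nu_m$ unchanged, define
\[
E^A\to E',\quad\nu_1\mapsto(\phi_a\cdot\nu_1)_{a\in J},\qquad\qquad E'\to E^A,\quad(\lambda_a)_{a\in J}\mapsto\frac1l\sum_{a\in J}\lambda_a.
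\]
Since the balls are disjoint,
\[
\sum_{a\in J}\dim(\phi_a\cdot\nu_1)\le\dim\nu_1-l+1,\qquad\dim\Big(\frac1l\sum_{a\in J}\lambda_a\Big)=\sum_{a\in J}\dim\lambda_a+l-1.
\]
So both functions are well defined, and they are continuous by Lemma~\ref{measures}. Neither composite enlarges any support, and the conditions $\nu_1(B_a)>0$ are convex. Hence both composites are linearly homotopic to the identity over $W_A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that the compact set $C=Z\setminus O$ is nonempty. The sets $\{z\in C:\card S(z)\le k\}$ are closed and cover $C$. By Baire's theorem there is an open set $V$ meeting $C$ such that $\card S$ is bounded on $V\cap C$. Choose $z_0\in V\cap C$ where it is largest, write $S(z_0)=\{x_1,\dots,x_k\}$, and take disjoint balls $B_a=B(x_a;\epsilon)$. Shrink $V$ around $z_0$ so that $S(z)$ meets every $B_a$ for all $z\in V$. For $z\in V\cap C$, the set $S(z)$ has at most $k$ points, so it consists of one point from each ball. By Lemma~\ref{split}, $V$ is good. Then $z_0\in O$, a contradiction.
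\end{proof}

\section{Vietoris thickenings and topological Vietoris complexes are weakly homotopy equivalent}\label{equivalence}

Let $\scru$ be any cover of $X$ and let $K=\vu$.

\begin{proof}[Proof of Theorem~\ref{cellular}]
Let $j\le n$ and let $f:(I^j,\p I^j)\to(K^m,K^m_n)$ be a map. By Lemma~\ref{measures}(2), $S(z)=\supp f(z)$ is a carrier on $I^j$. By Proposition~\ref{key}, the map $\p I^j\to E_n(S)$ given by $z\mapsto(z,f(z))$ extends to a map $(a,g):I^j\to E_n(S)$. Thus $a=\id$ and $g=f$ on $\p I^j$, and
\[
\supp g(z)\subseteq\supp f(a(z)),\qquad\dim g(z)\le n
\]
for all $z$. So $g$ takes values in $K^m_n$, and the linear homotopy from $g$ to $f\circ a$ stays in $K^m$ and is stationary on $\p I^j$. Finally, $f\circ a\simeq f$ rel.\ $\p I^j$ because $I^j$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
At any base point and for any $j\ge0$, the natural maps give bijections
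\[
\pi_j(|K|_X)\cong\varinjlim_n\pi_j(|K^{(n)}|_X)\cong\varinjlim_n\pi_j(K^m_n)\cong\pi_j(K^m),
\]
by Lemma~\ref{compact}, Proposition~\ref{findim}, and Theorem~\ref{cellular} respectively. This is the first statement. The second follows from the first and Proposition~\ref{open}.
\end{proof}

\section{When the bijection is a homotopy equivalence}\label{strong}

We need a finite-dimensional description of the skeleta.

\begin{lemma}\label{moments}
Let $X$ be a compact subset of $\bbr^N$ with any metric inducing its topology, and let $K=\VR_\le(X;r)$. Then $K^m_n$ is compact, and the moments of degree at most $2n+1$ embed it in a Euclidean space. Moreover, $|K|_X$ is the direct limit of the spaces $K^m_n$. If $X$ is definable, the image of $K^m_n$ is definable, and hence homeomorphic to a finite polyhedron.
\end{lemma}

\begin{proof}
The space $K[n]$ is compact, so $q_n:K[n]\times\Delta^n\to K^m_n$ is a quotient map. This gives compactness and the description of $|K|_X$. The moments of $q_n(x,t)$ are polynomials in $(x,t)$, so the moment map is continuous, with definable image if $X$ is definable. It is injective because any function on $2n+2$ points is the restriction of a polynomial of degree at most $2n+1$. Compact definable sets are triangulable \cite[Chapter 4]{Cos}.
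\end{proof}

\subsection{Nonpositive curvature}
The following argument uses ANR theory in the same way as \cite{AKV}.

\begin{proposition}\label{npc}
Let $X$ be a closed connected Riemannian manifold of nonpositive sectional curvature, or a finite connected metric graph, and let $K=\VR_\le(X;r)$ with $r\ge0$. Then $K^m$ is an ANR and $|K|_X\to K^m$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $\mu=\sum_at_a\delta_{x_a}\in K^m$, with distinct $x_a$ and all $t_a>0$. For small $\epsilon$, the balls $B_a=B(x_a;\epsilon)$ have disjoint closures and lift isometrically to the universal cover, and no two lifts of points of $\supp\mu$ have distance in $(r,r+2\epsilon]$. Let $h_s$ contract each $B_a$ to $x_a$ along constant-speed geodesics. Suppose $x\in B_a$ and $y\in B_b$ satisfy $d(x,y)\le r$, and choose lifts at distance at most $r$. The nearby lifts of $x_a$ and $x_b$ are within $r+2\epsilon$ of each other, hence within $r$. The metric of the universal cover is convex, so $d(h_sx,h_sy)\le r$ for all $s$.

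With $\phi_a$ as in Lemma~\ref{split}, move any $\nu\in K^m$ near $\mu$ linearly to $\sum_at_a(\phi_a\cdot\nu)$, and then push it forward by $h_s$ to arrive at $\mu$. This homotopy stays in $K^m$, stays within $\max\{\epsilon,d_W(\mu,\nu)\}$ of $\mu$, and never uses more atoms than $\nu$ has. So $K^m$ and all $K^m_n$ are locally contractible. They are countable-dimensional by Lemma~\ref{moments}, and a countable-dimensional locally contractible metrizable space is an ANR \cite[Theorem 6.10.1]{Sak}. ANRs have the homotopy types of CW complexes, and closed inclusions between them are cofibrations. Hence both $K^m$ and $|K|_X=\varinjlim K^m_n$ have the homotopy types of CW complexes. Theorem~\ref{main} and Whitehead's theorem finish the proof.
\end{proof}

\subsection{An analytic counterexample}
We shall produce a compact subset of a closed thickening that carries homology in infinitely many degrees. The cycles are built from cross-polytopes having a maximal simplex as a facet, a device familiar from finite Vietoris--Rips complexes (see \cite{AV}). We start with a function that makes certain regular polygons rigid.

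For $z,z'\in\mathbb C$ put
\[
t=|z|,\quad t'=|z'|,\quad u=|z-z'|^2,\quad\alpha=\tfrac12(t^4+t'^4),\quad\Lambda=(1+t^2)(1+t'^2),
\]
and define the symmetric function
\[
Q(z,z')=\Lambda^{-6}\Big[(u-\alpha)^2(u-2\alpha)-2\Lambda^3(t^2-t'^2)^2\Big].
\]
Identify $\mathbb C\cup\{\infty\}$ with the unit sphere $S^2\subseteq\bbr^3$ by stereographic projection. The bracket has degree at most $6$ in each of $z,\bar z,z',\bar z'$, and the quotients of $1,z,\bar z,z\bar z$ by $1+z\bar z$ are affine functions on $S^2$. Hence $Q$ extends to a polynomial function on $S^2\times S^2$. For $n\ge3$ put $\omega=e^{i\pi/n}$ and $t_n=|1-\omega|$.

\begin{lemma}\label{polygon}
Let $n\ge3$ and $|z|=t_n$.
\begin{enumerate}
\item $Q(z,z\omega^j)\ge0$ whenever $\omega^j\ne1$, with equality for $j=\pm1$.
\item Suppose that $z'\in\{0,\infty\}$, or that the arguments of $z$ and $z'$ differ by at most $\pi/n$. Then $Q(z,z')<0$ unless $z'=z\omega^{\pm1}$.
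\item For $(y,y')$ near $(z,z\omega^{\pm1})$ we have $Q(y,y')\le0$, with equality only if $|y|=|y'|$ and $|y-y'|=|y|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z'=z\omega^{\pm1}$ we have $t'=t$ and $u=t^4=\alpha$. For the other $z'=z\omega^j\ne z$ we have $u\ge t^2|1-\omega^2|^2=t^4|1+\omega|^2\ge3\alpha$. This gives (1). Near $(z,z\omega^{\pm1})$ the factor $u-2\alpha$ is negative, which gives (3).

For (2), first note that $Q(z,\infty)=-\frac14(1+t^2)^{-6}$. For finite $z'$ the hypothesis gives
\[
u\le(t-t')^2+tt'|1-\omega|^2=(t-t')^2+t^3t'<(t-t')^2+2\alpha.
\]
Put $w=(t+t')^2$, so that $0<w\le\Lambda$. As $u\le w$ and $\alpha\le w^2$, we have $|u-\alpha|\le w\Lambda$, and so $(u-\alpha)^2\le w\Lambda^3$. The bracket is therefore at most $-w\Lambda^3(t-t')^2$, which is negative if $t'\ne t$. If $t'=t$, then $u<2\alpha$, so the bracket is negative unless $u=\alpha$, that is, unless $z'=z\omega^{\pm1}$.
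\end{proof}

\begin{lemma}\label{embed}
There is a real-analytic embedding of $S^2\times(\bbr/2\pi\bbz)$ in a Euclidean space, with semialgebraic image $X$, having the following properties. Write $a(y)$ and $b(y)$ for the images of $(y,0)$ and $(y,\pi)$, and call two points adjacent if their distance is at most $\sqrt2$.
\begin{enumerate}
\item Any two points $a(y),a(y')$ are adjacent, as are any two points $b(y),b(y')$.
\item The points $a(y)$ and $b(y')$ are adjacent if and only if $Q(y,y')\ge0$.
\item Let $\cos\theta\ge0\ge\cos\theta'$, and suppose that $\theta=0$, or $\theta'=\pi$, or $(\theta,\theta')$ is sufficiently close to $(0,\pi)$. If $(y,\theta)$ and $(y',\theta')$ are adjacent, then $Q(y,y')\ge\sin^2\theta+\sin^2\theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding in monomials, write $Q(y,y')-\langle y,y'\rangle=\langle F(y),G(y')\rangle$ for polynomial maps $F,G$ from $S^2$ to a Euclidean space. For a constant $L>0$ put
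\begin{align*}
\lambda(\theta)&=\tfrac12(1+\cos\theta),\\
\gamma(\theta)&=\big(\lambda(\theta)-\sin^2\theta,\ 1-\lambda(\theta)-\sin^2\theta,\ \sin\theta\big),\\
\Phi(y,\theta)&=\big(\lambda(\theta)F(y)+(1-\lambda(\theta))G(y),\ y,\ L\gamma(\theta)\big).
\end{align*}
Since $(\gamma_1-\gamma_2,\gamma_3)=(\cos\theta,\sin\theta)$, both $y$ and $\theta$ can be recovered smoothly from $\Phi/|\Phi|$. So $\Phi/|\Phi|$ is a real-analytic embedding with semialgebraic image. Two points are adjacent exactly when the inner product of their values under $\Phi$ is nonnegative. As $\gamma(0)=(1,0,0)$ and $\gamma(\pi)=(0,1,0)$, property (2) holds, and (1) holds for large $L$.

For (3), put $\xi=\sin\theta$ and $\eta=\sin\theta'$. Then $1-\lambda(\theta)\le\xi^2/2$ and $\lambda(\theta')\le\eta^2/2$. So for a constant $M$ independent of $L$,
\[
\langle\Phi(y,\theta),\Phi(y',\theta')\rangle\le Q(y,y')+M(\xi^2+\eta^2)+L^2\langle\gamma(\theta),\gamma(\theta')\rangle.
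\]
If $\theta=0$ or $\theta'=\pi$, then $\langle\gamma(\theta),\gamma(\theta')\rangle\le-\frac12(\xi^2+\eta^2)$. Close to $(0,\pi)$,
\[
\langle\gamma(\theta),\gamma(\theta')\rangle=-\tfrac34(\xi^2+\eta^2)+\xi\eta+O\big((\xi^2+\eta^2)^2\big)\le-\tfrac18(\xi^2+\eta^2).
\]
Thus (3) holds once $L^2\ge8(M+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $X$ be as in Lemma~\ref{embed} and let $K=\VR_\le(X;\sqrt2)$. Fix $n\ge3$ and let $j$ range over $\bbz/2n$. For $|z|=t_n$ and $s\in\bbr^{2n}$ with $\sum_j|s_j|=1$, consider the measure
\[
\sum_j\Big(\max\{s_j,0\}\,\delta_{a(z\omega^j)}+\max\{-s_j,0\}\,\delta_{b(z\omega^j)}\Big).
\]
It lies in $K^m$ by Lemma~\ref{polygon}(1) and Lemma~\ref{embed}(1),(2). This defines a map $S^1\times S^{2n-1}\to K^m$ whose fibers are the orbits of a free action of $\bbz/2n$, which rotates $z$ and shifts the coordinates of $s$. Its image $N_n$ is therefore a closed $2n$-manifold. It contains the simplices
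\[
\tau_z=\{a(z\omega^j):j\text{ even}\}\cup\{b(z\omega^j):j\text{ odd}\},\qquad|z|=t_n.
\]

We claim that $N_n$ is a neighborhood in $K^m$ of the barycenter $\mu$ of $\tau_z$. If $\nu\in K^m$ is close to $\mu$, its support contains a point $(y_j,\theta_j)$ close to the $j$th vertex of $\tau_z$ for each $j$. Apply Lemma~\ref{embed}(3) and Lemma~\ref{polygon}(3) to consecutive points. They show that $\theta_j=0$ for even $j$ and $\theta_j=\pi$ for odd $j$, that all $y_j$ have the same modulus $t$, and that $|y_{j+1}-y_j|=t^2$. The angles from $y_j$ to $y_{j+1}$ are thus equal and close to $\pi/n$, so they equal $\pi/n$. Then $t^2=t|1-\omega|$, that is, $t=t_n$. Hence $\supp\nu\supseteq\tau_{y_0}$.

Now let $(y,\theta)$ be any point of $\supp\nu$, and suppose $\cos\theta\ge0$. Choose an odd $j$ such that the arguments of $y$ and $y_j$ differ by at most $\pi/n$, or any odd $j$ if $y\in\{0,\infty\}$. Lemma~\ref{embed}(3) gives $Q(y,y_j)\ge\sin^2\theta$. By Lemma~\ref{polygon}(1),(2), this forces $y=y_{j\pm1}$ and $\theta=0$, so the point belongs to $\tau_{y_0}$. The case $\cos\theta\le0$ is the same with $j$ even. Thus $\supp\nu=\tau_{y_0}$, which proves the claim.

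Use $\bbz/2$ coefficients. By the claim and excision, the map
\[
H_{2n}(N_n,N_n\setminus\{\mu\})\to H_{2n}(K^m,K^m\setminus\{\mu\})
\]
is an isomorphism. So the fundamental class of $N_n$ is nonzero in $H_{2n}(K^m)$.

Since $Q(0,0)=0$, the set $e=\{a(0),b(0)\}$ is an edge of $K$. Since $t_n\to0$, every neighborhood of $|e|$ in $K^m$ contains all but finitely many $N_n$. Hence $C=|e|\cup\bigcup_nN_n$ is compact, and $H_{2n}(C)\to H_{2n}(K^m)$ is nonzero for every $n\ge3$. In particular, the inclusion $C\to K^m$ does not factor up to homotopy through a finite CW complex. It would do so if $K^m$ had the homotopy type of a CW complex. By Lemmas~\ref{compact} and~\ref{moments}, it would also do so if $|K|_X\to K^m$ had a homotopy inverse.
\end{proof}

The metric in Theorem~\ref{example} is the extrinsic one, and we do not know the answer to the following.

\begin{question}
Does $\VR^m_\le(S^n;r)$ have the homotopy type of a CW complex for every round sphere and every $r$? Is this true for every closed real-analytic Riemannian manifold with its geodesic metric?
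\end{question}

\section{The persistent homology of closed thickenings}\label{persistence}

Homology in this section is singular homology with coefficients in a field.

\begin{proposition}\label{tame}
Let $X$ be definable and let $n\ge0$. There are numbers $0=c_0<\dots<c_l<c_{l+1}=\infty$ such that the inclusions of $\VR^m_\le(X;r)$ in $\VR^m_\le(X;r')$ and in $\VR^m_<(X;s)$ are $n$-connected whenever $c_i\le r\le r'<s\le c_{i+1}$.
\end{proposition}

\begin{proof}
Let $A$ be the set of pairs $(\mu,t)$ with $\dim\mu\le n$ and $\diam\supp\mu\le t\le\diam X$. As in Lemma~\ref{moments}, moments identify $A$ with the polynomial image of a compact definable set. By the triangulation theorem for continuous definable functions \cite[Theorem 4.5]{Cos}, $A$ has a finite triangulation on whose simplices $t$ is affine. Let $c_0<\dots<c_l$ be the values of $t$ at the vertices, so that $c_0=0$ and $c_l=\diam X$.

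For $c_i\le r<c_{i+1}$, the sublevel set $\{t\le r\}$ deformation retracts to the subcomplex spanned by the vertices with $t\le c_i$. The projection $(\mu,t)\mapsto\mu$ is a homotopy equivalence from this sublevel set to the $n$-skeleton of $\VR^m_\le(X;r)$, compatible with inclusions. So $\VR^m_\le(X;r)\to\VR^m_\le(X;r')$ is a homotopy equivalence on $n$-skeleta, and it is $n$-connected by Theorem~\ref{cellular}.

Every compact subset of $|{\VR_<(X;s)}|$ lies in $|{\VR_<(X;r')}|$ for some $r'<s$. By Proposition~\ref{open},
\[
\pi_j(\VR^m_<(X;s))\cong\varinjlim_{r'<s}\pi_j(\VR^m_<(X;r'))\cong\varinjlim_{r'<s}\pi_j(\VR^m_\le(X;r')).
\]
Hence the second inclusion is $n$-connected as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{barcode}]
The maps in Theorems~\ref{main} and~\ref{cellular} commute with the inclusions between scales, and a $(k+1)$-connected map induces an isomorphism on $H_k$. This proves the first statement.

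Let $X$ be definable, and apply Proposition~\ref{tame} with $n=k+1$. The vector spaces $H_k(\VR^m_\le(X;r))$ are finite-dimensional by Lemma~\ref{moments}, and the maps between them are isomorphisms within each interval $[c_i,c_{i+1})$. So the barcode consists of finitely many intervals $[c_i,c_j)$. For finite $s\in(c_i,c_{i+1}]$, Propositions~\ref{tame} and~\ref{open} give isomorphisms $H_k(\VR^m_\le(X;c_i))\cong H_k(|{\VR_<(X;s)}|)$ that commute with inclusions. Hence the open complexes have the corresponding bars $(c_i,c_j]\cap\bbr$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} M. Adamaszek and H. Adams, \emph{The Vietoris--Rips complexes of a circle}, Pacific J. Math. \textbf{290} (2017), 1--40.

\bibitem{AAF} M. Adamaszek, H. Adams, and F. Frick, \emph{Metric reconstruction via optimal transport}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 597--619.

\bibitem{AFV} H. Adams, F. Frick, and \v Z. Virk, \emph{Vietoris thickenings and complexes have isomorphic homotopy groups}, arXiv:2206.08812.

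\bibitem{AKV} H. Adams, A. Karassev, and \v Z. Virk, \emph{Vietoris thickenings and complexes of manifolds are homotopy equivalent}, arXiv:2512.23108.

\bibitem{AMMW} H. Adams, F. M\'emoli, M. Moy, and Q. Wang, \emph{The persistent topology of optimal transport based metric thickenings}, arXiv:2109.15061.

\bibitem{AV} H. Adams and \v Z. Virk, \emph{Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs}, Bull. Malays. Math. Sci. Soc. \textbf{47} (2024).

\bibitem{AK} M. Ahmedou and S. Kallel, \emph{Boundary-weighted barycenter spaces}, arXiv:2608.22040.

\bibitem{Cos} M. Coste, \emph{An introduction to o-minimal geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{tD} T. tom Dieck, \emph{Algebraic topology}, European Mathematical Society, 2008.

\bibitem{Gil} P. Gillespie, \emph{Vietoris thickenings and complexes are weakly homotopy equivalent}, arXiv:2303.01019.

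\bibitem{KK} S. Kallel and R. Karoui, \emph{Symmetric joins and weighted barycenters}, Adv. Nonlinear Stud. \textbf{11} (2011), 117--143.

\bibitem{KW} B. Knudsen and S. Weinberger, \emph{Analog category and complexity}, arXiv:2401.15667.

\bibitem{MW} F. M\'emoli and Q. Wang, \emph{Critical diameters and Vietoris--Rips filtrations}, arXiv:2609.33009.

\bibitem{Mic} E. Michael, \emph{A theorem on semi-continuous set-valued functions}, Duke Math. J. \textbf{26} (1959), 647--651.

\bibitem{Moy} M. Moy, \emph{Vietoris--Rips metric thickenings of the circle}, arXiv:2206.03539.

\bibitem{Sak} K. Sakai, \emph{Geometric aspects of general topology}, Springer, 2013.

\bibitem{Sma} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

\bibitem{Tamm} M. Tamm, \emph{Subanalytic sets in the calculus of variation}, Acta Math. \textbf{146} (1981), 167--199.

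\bibitem{Ziv} R. T. \v Zivaljevi\'c, \emph{A glimpse into continuous combinatorics of posets, polytopes, and matroids}, arXiv:1603.08175.

\end{thebibliography}

\end{document}
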